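\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\bm 1}
\newcommand{\bA}{\bm A}
\newcommand{\bB}{\bm B}
\newcommand{\bX}{\bm X}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bd}{\bm d}
\newcommand{\bs}{\bm s}
\newcommand{\br}{\bm r}
\newcommand{\bu}{\bm u}
\newcommand{\Komlos}{Koml\'{o}s}
\newcommand{\Sidak}{\v{S}id\'{a}k}

\title{Trees in convex sets and an upper bound\\ for the \Komlos\ conjecture constant}
\author{Claude}
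\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every matrix whose columns have $\ell^2$ norm at most 1 has discrepancy less than $4.4$. The best previous constant that we know of is $6.9013$. Kunisky's lower bound of $1+\sqrt2$, which we do not improve, is therefore optimal up to a factor of $1.83$. The proof writes the Gaussian measure of a convex set as the probability that the set contains a binary tree of random dimensions. It then compares \Sidak's inequality with a dual certificate for the absence of such a tree, and integrates the comparison over all scales. The same argument shows that Kunisky's method of unsatisfiable matrices cannot prove a lower bound of $3.34$, or of $2.87$ if the matrices come from CNF formulas.
\end{abstract}

\tableofcontents

\section{Introduction}

For $\bA\in\RR^{m\times n}$, write
\begin{equation}
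\Delta(\bA):=\min_{\bx\in\{\pm1\}^n}\|\bA\bx\|_\infty
\end{equation}
for its \emph{discrepancy}. Call $\bA$ \emph{normalized} if each of its columns has $\ell^2$ norm at most 1, and set
\begin{equation}
K:=\sup\{\Delta(\bA):\bA\text{ normalized, of any size}\}.
\end{equation}
\Komlos\ conjectured that $K$ is finite.

After Banaszczyk's bound $\Delta(\bA)=O(\sqrt{\log n})$ \cite{Ban98} and its improvement to $\widetilde O(\log^{1/4}n)$ by Bansal and Jiang \cite{BJ26}, the conjecture was proved in September 2026 by Guo, Fang, and Lu \cite{GFL26}, who showed that $K\le3\sqrt{2\pi}\approx7.52$. Karingula and Lovett \cite{KL26} gave an elementary proof, Ercan \cite{Erc26} studied a version in convex order, and Akbas and Sra \cite{AS26} obtained $K<6.9013$. In the other direction, Kunisky \cite{Kun23} proved that $K\ge1+\sqrt2\approx2.414$, using matrices built from unsatisfiable Boolean formulas. Hollom's recent survey \cite{Hol26} records these last two bounds, and we know of none better.

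We close more than half of the gap between them.

\begin{theorem}\label{thm:main}
Every normalized matrix has discrepancy at most $4.399$. Thus $1+\sqrt2\le K<4.4$.
\end{theorem}

\noindent
The progress is entirely on the upper side. We do not raise Kunisky's lower bound, and we do not determine $K$.

Section~\ref{sec:trees} introduces the trees on which the argument rests, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. The constant arises as a ratio of explicit one-dimensional integrals, which we estimate in Appendix~\ref{app:num}. In Section~\ref{sec:unsat} we show that the lower bounds available from unsatisfiable matrices are less than $3.34$ in general, and less than $2.87$ for the CNF construction of \cite{Kun23}. The first of these numbers is smaller than the bound $2+\sqrt2$ that was derived in \cite{Kun23} conditionally on a conjecture about resolution proofs.

Several of our ingredients are borrowed. The passage from trees to sign vectors is Banaszczyk's transform of convex bodies \cite{Ban98}, and its version without a bound on the drift goes back to Banaszczyk and Szarek \cite{BS97}. Guo, Fang, and Lu \cite{GFL26} analyzed this transform as a section of a Steiner symmetral of a truncated body, which is also the idea behind our Lemma~\ref{lem:gauss}. \Sidak's inequality was used in discrepancy theory by Gluskin \cite{Glu89} and Giannopoulos \cite{Gia97}. The difference lies in the choice of measure. The proofs in \cite{GFL26,KL26,AS26} fix one density on the cube that changes little under translations. We first pass to a dual certificate, and then test it against a family of Gaussian measures on the space of coefficients, adapted to that certificate.

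\subsection{Notation}

We write $x_+:=\max\{x,0\}$, and $\one$ for the all-ones vector. Inequalities and absolute values of vectors are taken entrywise. The letter $Z$ denotes a standard Gaussian variable, with density $\varphi$ and distribution function $\Phi$. We put
\[
P(t):=\PP[|Z|\le t],\qquad h(t):=-\log P(t).
\]
Since $P'/P$ is decreasing, $h$ is convex on $(0,\infty)$, and it decreases to 0. For $\bd\in\RR^m$ we set $Q_{\bA}(\bd):=\{\bx\in\RR^n:|\bA\bx|\le\bd\}$.

\section{Trees in convex sets}\label{sec:trees}

We replace the question of whether a convex set contains a sign vector by one that is a linear program.

\begin{definition}
Let $Q\subseteq\RR^n$ and $\bs,\br\in\RR^n_{\ge0}$. An \emph{$(\bs,\br)$-tree in $Q$} is a family of functions $c_j:\{\pm1\}^{j-1}\to[-r_j,r_j]$, for $1\le j\le n$, such that for every $\bm\epsilon\in\{\pm1\}^n$ the point with coordinates
\begin{equation}
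x_j=c_j(\epsilon_1,\dots,\epsilon_{j-1})+\epsilon_js_j
\end{equation}
belongs to $Q$. We call $\bs$ the \emph{spread} and $\br$ the \emph{drift}.
\end{definition}

\noindent
One may think of a game in which, for each coordinate in turn, we choose a center $c_j$ and an opponent then moves it by $s_j$ in either direction.

\begin{example}\label{ex:interval}
A closed interval $Q\subseteq\RR$ contains an $(s,r)$-tree if and only if $Q\cap[-(s+r),s+r]$ contains a segment of length $2s$.
\end{example}

Trees may be built one coordinate at a time. For $Q\subseteq\RR^n$ and $s,r\ge0$, define
\begin{equation}
Q[s,r]:=\{\by\in\RR^{n-1}:(\by,c-s),(\by,c+s)\in Q\text{ for some }c\in[-r,r]\}.
\end{equation}
If $Q$ is closed and convex, then so is $Q[s,r]$. Let a prime denote deletion of the last coordinate. Directly from the definition,
\begin{equation}\label{eq:recursion}
Q\text{ contains an }(\bs,\br)\text{-tree}\iff Q[s_n,r_n]\text{ contains an }(\bs',\br')\text{-tree}.
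\end{equation}
Here a subset of the one-point space $\RR^0$ contains a tree exactly when it is non-empty.

\subsection{Connection with sign vectors}

The following is Banaszczyk's rounding argument in our notation.

\begin{proposition}\label{prop:round}
If a closed convex set $Q\subseteq\RR^n$ contains a $(\one,2\cdot\one)$-tree, then it contains a point of $\{\pm1\}^n$.
\end{proposition}

\begin{proof}
By \eqref{eq:recursion} and induction, $Q[1,2]$ contains some $\by\in\{\pm1\}^{n-1}$. By convexity, $Q$ contains $\{\by\}\times[c-1,c+1]$ for some $|c|\le2$. Such an interval contains $1$ or $-1$.
\end{proof}

\subsection{Connection with Gaussian measure}

Let $\rho$ have density $2b^2\varphi(b)$ on $b>0$, so that $\rho$ is distributed as the length of a standard Gaussian vector in $\RR^3$. A uniformly random point of $[-\rho,\rho]$ is a standard Gaussian, since $\int_{|x|}^\infty b\varphi(b)\,db=\varphi(x)$. Let $U$ be uniform on $[0,1]$ and independent of $\rho$. Given $\bm\beta\in\RR^n_{\ge0}$ and independent copies $(\rho_j,U_j)$ of $(\rho,U)$, define a random spread and drift by
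\begin{equation}\label{eq:SR}
S_j:=\beta_j\rho_jU_j,\qquad R_j:=\beta_j\rho_j(1-U_j).
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $\bX$ have independent coordinates $X_j\sim\mathcal N(0,\beta_j^2)$. For every closed convex $Q\subseteq\RR^n$,
\begin{equation}
\PP[\bX\in Q]=\PP[Q\text{ contains an }(\bm S,\bm R)\text{-tree}].
\end{equation}
\end{lemma}

\begin{proof}
The pairs $(\bs,\br)$ for which $Q$ contains a tree form a closed set, by compactness, so the event on the right is measurable.

First let $n=1$. The case $\beta_1=0$ is trivial. Otherwise, condition on $\beta_1\rho_1=b$. Then $S_1+R_1=b$ and $S_1$ is uniform on $[0,b]$. By Example~\ref{ex:interval}, the conditional probability that $Q$ contains a tree is the length of $Q\cap[-b,b]$ divided by $2b$. Averaging over $b$ gives $\PP[X_1\in Q]$.

For general $n$, take $\bX$ independent of $(\bm S,\bm R)$. Applying the case $n=1$ to each fiber $\{x:(\by,x)\in Q\}$ and using Fubini's theorem, we get
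\[
\PP[\bX\in Q]=\PP\big[\bX'\in Q[S_n,R_n]\big].
\]
Now condition on $(S_n,R_n)$, apply the inductive hypothesis to $Q[S_n,R_n]$, and use \eqref{eq:recursion}.
\end{proof}

\subsection{Dual certificates}

High discrepancy is witnessed by weights on the rows and columns.

\begin{lemma}\label{lem:dual}
Suppose that $\Delta(\bA)>D\ge0$. Then there are $\bm\mu\in\RR^m_{\ge0}$, $\bm a\in\RR^n$, and $\bm b\in\RR^n_{\ge0}$ such that
\begin{equation}\label{eq:valid}
\langle\bm a,\bs\rangle-\langle\bm b,\br\rangle\le\langle\bm\mu,\bd\rangle\quad\text{whenever }Q_{\bA}(\bd)\text{ contains an }(\bs,\br)\text{-tree},
\end{equation}
while
\begin{equation}\label{eq:violated}
\sum_{j=1}^n(a_j-2b_j)>D\sum_{i=1}^m\mu_i.
\end{equation}
\end{lemma}

\begin{proof}
The statement that $(c_j)$ is an $(\bs,\br)$-tree in $Q_{\bA}(\bd)$ is a finite system of homogeneous linear inequalities in $\bd$, $\bs$, $\br$, and the values of the $c_j$. So the set $\mathcal C$ of triples $(\bd,\bs,\br)$ for which a tree exists is a projection of a polyhedral cone, and hence is a closed convex cone.

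By Proposition~\ref{prop:round}, $(D\one,\one,2\cdot\one)\notin\mathcal C$. A linear functional that is non-positive on $\mathcal C$ and positive at this point gives \eqref{eq:valid} and \eqref{eq:violated}. Taking all $c_j=0$ shows that $(\bd,\bm0,\br)\in\mathcal C$ for all $\bd,\br\ge\bm0$. This forces $\bm\mu,\bm b\ge\bm0$.
\end{proof}

\section{Application to the \Komlos\ conjecture}\label{sec:proof}

We now show that no certificate exists when $\bA$ is normalized and $D$ is large. The contribution of a column will be measured by the function
\begin{equation}
f_\eta(z):=-\log\EE\exp(-zY_\eta),\qquad Y_\eta:=\rho\,\big(U-\eta(1-U)\big),
\end{equation}
for $\eta,z\ge0$. We have $f_\eta(0)=0$. By H\"older's inequality, $f_\eta(z)$ is concave in $z$ for fixed $\eta$, and concave in $\eta$ for fixed $z$.

Given $\rho$, the variable $Y_\eta$ is uniform on $[-\eta\rho,\rho]$. So for $\eta>0$ its density is $2\varphi(y)/(1+\eta)$ at $y>0$ and $2\varphi(y/\eta)/(1+\eta)$ at $y<0$, while $Y_0$ is distributed as $|Z|$. In both cases,
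\begin{equation}\label{eq:f}
f_\eta(z)=-\log\frac{M(-z)+\eta M(\eta z)}{1+\eta},\qquad M(x):=2e^{x^2/2}\Phi(x).
\end{equation}
The integrals that determine our constant are
\begin{equation}
\lambda(\eta):=\frac23\int_0^\infty\big(f_\eta'(w^2)\big)_+^{3/2}\,dw,\qquad I(h):=\int_0^\infty\sqrt{-t\,h'(t)}\,dt.
\end{equation}

\begin{proposition}\label{prop:num}
We have $I(h)\le2.0272$ and $\lambda(0)\ge0.608$. For all $\eta\in[0,\frac12]$, we have $8\lambda(\eta)\ge3.687\,(1-2\eta)$.
\end{proposition}

\noindent
This is a calculus exercise, carried out in Appendix~\ref{app:num}.

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\bA$ be normalized with $\Delta(\bA)>D\ge0$, and take $\bm\mu,\bm a,\bm b$ from Lemma~\ref{lem:dual}. Put
\[
J:=\{j:a_j>2b_j\},\qquad\eta_j:=b_j/a_j\in[0,\tfrac12)\quad\text{for }j\in J.
\]
We consider vectors $\bm\beta\ge\bm0$ supported on $J$. For such a vector, let $\bX$ be as in Lemma~\ref{lem:gauss}, and let $\sigma_i^2:=\sum_jA_{ij}^2\beta_j^2$ be the variance of $(\bA\bX)_i$.

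We first test the certificate against a single Gaussian measure. We use \Sidak's inequality \cite{Sid67}: every centered Gaussian vector $\bm W$ satisfies $\PP[|\bm W|\le\bd]\ge\prod_i\PP[|W_i|\le d_i]$.

\begin{lemma}\label{lem:one}
For all $\bm\beta\ge\bm0$ supported on $J$ and all $t_1,\dots,t_m>0$,
\begin{equation}\label{eq:one}
\sum_{j\in J}f_{\eta_j}(a_j\beta_j)\le\sum_{i=1}^m\big(\mu_i\sigma_it_i+h(t_i)\big).
\end{equation}
\end{lemma}

\begin{proof}
For any $\bd$, Lemma~\ref{lem:gauss}, \eqref{eq:valid}, and Markov's inequality give
\begin{align}
\PP[\bX\in Q_{\bA}(\bd)]
&\le\PP\big[\langle\bm a,\bm S\rangle-\langle\bm b,\bm R\rangle\le\langle\bm\mu,\bd\rangle\big]\nonumber\\
&\le e^{\langle\bm\mu,\bd\rangle}\prod_{j\in J}\EE\,e^{-a_jS_j+b_jR_j}
=\exp\Big(\langle\bm\mu,\bd\rangle-\sum_{j\in J}f_{\eta_j}(a_j\beta_j)\Big).\label{eq:upper}
\end{align}
Take $d_i=\sigma_it_i$. By \Sidak's inequality, the left side is at least $\prod_iP(t_i)$. Taking logarithms gives the claim.
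\end{proof}

The weights may have many different orders of magnitude, and one choice of $\bm\beta$ is efficient for only one of them. The next step adds up the contributions of all scales. It is the only place where we use that $\bA$ is normalized.

\begin{lemma}\label{lem:all}
Let $h$ be any differentiable convex function on $(0,\infty)$ that decreases to 0. If \eqref{eq:one} holds for all $\bm\beta\ge\bm0$ supported on $J$ and all $t_i>0$, then
\begin{equation}\label{eq:all}
\sum_{j\in J}a_j\lambda(\eta_j)\le I(h)\sum_{i=1}^m\mu_i.
\end{equation}
\end{lemma}

\begin{proof}
Fix $p>0$. We have $\mu_i\sigma_it_i\le\mu_i^2t_i^2/(4p^2)+p^2\sigma_i^2$. Since $\bA$ is normalized, we also have $\sum_i\sigma_i^2\le\sum_j\beta_j^2$. Substituting these into \eqref{eq:one} separates the variables, and optimizing over each of them gives
\begin{equation}\label{eq:separated}
\sum_{j\in J}\ \sup_{\beta\ge0}\Big(f_{\eta_j}(a_j\beta)-p^2\beta^2\Big)\le\sum_{i=1}^m\ \inf_{t>0}\Big(\frac{\mu_i^2t^2}{4p^2}+h(t)\Big).
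\end{equation}
We integrate this over $p\in(0,\infty)$, exchanging integrals by Tonelli's theorem.

Consider a term on the left, and drop the index $j$. Since $f_\eta'$ is decreasing and $f_\eta(0)=0$, this term equals
\[
\int_0^\infty\Big(f_\eta'(z)-\frac{2p^2z}{a^2}\Big)_+dz.
\]
Using $\int_0^\infty(y-\alpha p^2)_+\,dp=\frac23y_+^{3/2}\alpha^{-1/2}$ and then substituting $z=w^2$, its integral over $p$ is
\[
\frac{2a}3\int_0^\infty\frac{(f_\eta'(z))_+^{3/2}}{\sqrt{2z}}\,dz=\sqrt2\,a\,\lambda(\eta).
\]

Now consider a term on the right. Since $-h'$ is decreasing and $h(t)=\int_t^\infty(-h')$, this term equals
\[
\int_0^\infty\min\Big\{\frac{\mu^2t}{2p^2},\,-h'(t)\Big\}\,dt.
\]
Using $\int_0^\infty\min\{\alpha/p^2,y\}\,dp=2\sqrt{\alpha y}$, its integral over $p$ is $\sqrt2\,\mu\,I(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:violated}, Proposition~\ref{prop:num}, and Lemmas~\ref{lem:one} and~\ref{lem:all},
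\[
D\sum_i\mu_i<\sum_{j\in J}a_j(1-2\eta_j)\le\frac8{3.687}\sum_{j\in J}a_j\lambda(\eta_j)\le\frac{8\cdot2.0272}{3.687}\sum_i\mu_i.
\]
Hence $\sum_i\mu_i>0$ and $D<4.399$. This holds for every $D\in[0,\Delta(\bA))$, so $\Delta(\bA)\le4.399$. The lower bound on $K$ is Theorem~1.1 of \cite{Kun23}.
\end{proof}

\noindent
The same computation gives the exact bound
\begin{equation}
K\le I(h)\sup_{0\le\eta<1/2}\frac{1-2\eta}{\lambda(\eta)}.
\end{equation}
Rough quadrature, which we do not rely on, puts the right side near $4.34$.

\section{Near-optimality over unsatisfiable matrices}\label{sec:unsat}

We next ask how much room remains in the method that produced the lower bound. Following \cite{Kun23}, call $\bA$ \emph{unsatisfiable} if for every $\bx\in\{\pm1\}^n$ there is a row $i$ for which the numbers $A_{ij}x_j$ are all non-negative or all non-positive. Such a matrix has
\[
\Delta(\bA)\ge\delta(\bA):=\min_i\sum_j|A_{ij}|.
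\]
We say that $\bA$ is \emph{of CNF type} if $\bA=[\,\bu\mid\bB\,]$, where the column $\bu$ is non-negative and, for every sign vector $\bx$, some row $i$ has $B_{ij}x_j\ge0$ for all $j$. This class contains all of the matrices obtained in \cite{Kun23} by rescaling the entries of the clause-variable matrix of an unsatisfiable CNF formula, with $\bu$ the column of the dummy variable.

Kunisky showed that normalized matrices of CNF type achieve $\delta(\bA)\to1+\sqrt2$, and that this is optimal for formulas with read-once resolution proofs. His Conjecture~4.4 would extend the optimality to all CNF formulas, and would give $\delta(\bA)\le2+\sqrt2\approx3.414$ for all normalized unsatisfiable matrices. We obtain the following bounds unconditionally.

\begin{theorem}\label{thm:unsat}
Let $\bA$ be normalized.
\begin{enumerate}
\item If $\bA$ is unsatisfiable, then $\delta(\bA)<3.34$.
\item If $\bA$ is of CNF type, then $\delta(\bA)<2.87$.
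\end{enumerate}
\end{theorem}

\noindent
By the duality in Lemma~4.2 of \cite{Kun23}, the first part answers Problem~4.3 of that paper with $K_{\mathsf{unsat}}=3.34$.

\subsection{Trees with unbounded drift}

Both parts rest on the observation that the drift does not matter for these matrices. If $Q$ contains a $(\one,\br)$-tree for some $\br$, then $Q$ contains a point with $|\bx|\ge\one$. Indeed, it suffices to choose each $\epsilon_j$ in turn so that $\epsilon_jc_j\ge0$.

\begin{proposition}\label{prop:plank}
If $\bA$ is normalized, then there is $\bx\in\RR^n$ with $|\bx|\ge\one$ and $\|\bA\bx\|_\infty\le3.335$.
\end{proposition}

\begin{proof}
Let $D=3.335$, and suppose there is no such $\bx$. The pairs $(\bd,\bs)$ such that $Q_{\bA}(\bd)$ contains an $(\bs,\br)$-tree for some $\br$ form a polyhedral cone, and this cone omits $(D\one,\one)$. Separating as in Lemma~\ref{lem:dual}, we obtain \eqref{eq:valid} and \eqref{eq:violated} with $\bm b=\bm0$. All $\eta_j$ then vanish, and Lemmas~\ref{lem:one} and~\ref{lem:all} give
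\[
D<I(h)/\lambda(0)\le2.0272/0.608<3.335,
\]
a contradiction.
\end{proof}

We can do better when the rows are only bounded from one side. In place of \Sidak's inequality we use the following result of Mulgund \cite[Theorem~4.1]{Mul26}. It is a functional counterpart of the correlation inequality for centered convex sets of Nakamura and Tsuji \cite{NT25}.

\begin{proposition}[\cite{Mul26}]\label{prop:centered}
Let $\bm W$ be a centered Gaussian vector whose coordinates have variance 1. Let $F_i:\RR\to[0,\infty)$ be bounded log-concave functions with $\EE[ZF_i(Z)]=0$. Then $\EE\prod_iF_i(W_i)\ge\prod_i\EE F_i(Z)$.
\end{proposition}

\noindent
The covariance may be singular, by a limiting argument, since the $F_i$ are bounded and almost everywhere continuous. As in \cite{Mul26}, we apply the inequality to exponentially tilted half-lines. For $\xi\in\RR$, put
\[
y=y(\xi):=\varphi(\xi)/\Phi(\xi),\qquad t=t(\xi):=\xi+y(\xi)=\EE[\xi-Z\mid Z\le\xi].
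\]
Differentiating in $\xi$ gives $y'=-ty<0$ and $t'=1-ty=\mathrm{Var}[Z\mid Z\le\xi]>0$. Thus $y$ decreases from $\infty$ to $0$, while $t$ increases from $0$ to $\infty$. We may therefore define $h_1$ on $(0,\infty)$ by
\begin{equation}
h_1(t(\xi)):=-\log\Phi(\xi)-y(\xi)^2/2.
\end{equation}
The chain rule gives $h_1'(t)=-y$, so $h_1$ is convex and decreases to 0. Completing the square shows that $F_\xi(x):=e^{yx}\,1_{\{x\le t\}}$ satisfies
\begin{equation}\label{eq:tilt}
\EE[ZF_\xi(Z)]=e^{y^2/2}\big(y\Phi(\xi)-\varphi(\xi)\big)=0,\qquad\EE F_\xi(Z)=e^{-h_1(t)}.
\end{equation}
In Appendix~\ref{app:num} we check that $I(h_1)\le1.741$.

\begin{proposition}\label{prop:onesided}
If $\bA$ is normalized, then there is $\bx\in\RR^n$ with $|\bx|\ge\one$ and $\bA\bx\le2.865\cdot\one$.
\end{proposition}

\begin{proof}
Let $D=2.865$, and suppose there is no such $\bx$. Argue as in Proposition~\ref{prop:plank}, with $\{\bx:\bA\bx\le\bd\}$ in place of $Q_{\bA}(\bd)$. We obtain $\bm\mu\ge\bm0$ and $\bm a$ such that \eqref{eq:valid} and \eqref{eq:violated}, and hence also \eqref{eq:upper}, hold for these sets with $\bm b=\bm0$.

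For every $\bx$, constant functions $c_j=x_j$ give a tree with $\bs=\bm0$ and $\bd=\bA\bx$. So $\langle\bm\mu,\bA\bx\rangle\ge0$ for all $\bx$, and therefore
\begin{equation}\label{eq:kernel}
\langle\bm\mu,\bA\bx\rangle=0\quad\text{for all }\bx\in\RR^n.
\end{equation}

Fix $\bm\beta$, and let $N$ be the set of rows with $\mu_i\sigma_i>0$. For $i\in N$, choose $\xi_i$ with $y(\xi_i)=\mu_i\sigma_i$, and set $d_i=\sigma_it(\xi_i)$ and $W_i=(\bA\bX)_i/\sigma_i$. The other rows can be discarded without changing $\langle\bm\mu,\bd\rangle$, by taking $d_i=0$ if $\sigma_i=0$ and letting $d_i\to\infty$ otherwise.

By \eqref{eq:kernel}, $\sum_{i\in N}y(\xi_i)W_i=0$ almost surely. Proposition~\ref{prop:centered} and \eqref{eq:tilt} therefore give
\[
\PP\big[(\bA\bX)_i\le d_i\text{ for all }i\in N\big]=\EE\prod_{i\in N}F_{\xi_i}(W_i)\ge\prod_{i\in N}e^{-h_1(t(\xi_i))}.
\]
Comparing with \eqref{eq:upper}, we find
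\[
\sum_{j\in J}f_0(a_j\beta_j)\le\sum_{i\in N}\big(\mu_i\sigma_it(\xi_i)+h_1(t(\xi_i))\big).
\]
Since $h_1'(t(\xi_i))=-\mu_i\sigma_i$, the point $t(\xi_i)$ minimizes $t\mapsto\mu_i\sigma_it+h_1(t)$. As $h_1\ge0$, it follows that \eqref{eq:one} holds with $h_1$ in place of $h$ for all $t_i>0$. Lemma~\ref{lem:all} now gives
\[
D<I(h_1)/\lambda(0)\le1.741/0.608<2.865,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unsat}}

For the first part, take $\bx$ from Proposition~\ref{prop:plank}. Applying unsatisfiability to the signs of $\bx$ gives a row $i$ with
\[
3.335\ge|(\bA\bx)_i|=\sum_j|A_{ij}||x_j|\ge\delta(\bA).
\]

For the second part, write $\bA=[\,\bu\mid\bB\,]$. We remove the dummy variable using two levels of Kunisky's tree construction. The matrix
\[
\bA^\star:=\begin{bmatrix}
\bu/2&\bu/\sqrt2&\bm0&\bB&\bm0&\bm0&\bm0\\
\bu/2&-\bu/\sqrt2&\bm0&\bm0&\bB&\bm0&\bm0\\
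-\bu/2&\bm0&\bu/\sqrt2&\bm0&\bm0&\bB&\bm0\\
-\bu/2&\bm0&-\bu/\sqrt2&\bm0&\bm0&\bm0&\bB
\end{bmatrix}
\]
is normalized. Take $\bx$ from Proposition~\ref{prop:onesided} applied to $\bA^\star$. In one of the four blocks of rows, the first three columns contribute at least $(\frac12+\frac1{\sqrt2})\bu\ge\bu$ to $\bA^\star\bx$. In some row $i$ of that block, the copy of $\bB$ contributes at least $\sum_j|B_{ij}|$. Hence
\[
2.865\ge u_i+\sum_j|B_{ij}|\ge\delta(\bA).\tag*{\qed}
\]

\subsection{The exact value of the constant}

We have been unable to settle the main remaining question in either direction.

\begin{problem}
Is $K=1+\sqrt2$?
\end{problem}

\noindent
Our three bounds indicate where the argument gives ground. The step from $2.87$ to $3.34$ pays for bounding each row from both sides. The step from $3.34$ to $4.4$ pays for limiting the drift, which is what keeps the coefficients in $\{\pm1\}$. In particular, by Proposition~\ref{prop:plank}, a proof that $K>3.34$ could not rest only on the coefficients being at least 1 in absolute value.

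Kunisky's conjecture that $1+\sqrt2$ is optimal for CNF formulas also remains open. Our lower bounds on Gaussian measure make no use of the correlations between rows, which are strong in his examples. Taking them into account seems a natural next step.

\appendix

\section{Numerical estimates}\label{app:num}

We prove Proposition~\ref{prop:num} and the bound on $I(h_1)$. In each case, convexity reduces the claim to finitely many evaluations of $\Phi$ and of elementary functions.

\subsection{The integral $I(h)$}

We have $I(h)=\int_0^\infty\psi$, where $\psi(t):=\sqrt{tP'(t)/P(t)}$. The function
\[
\psi(t)^{-2}=\int_0^1e^{t^2(1-v^2)/2}\,dv
\]
is a mixture of log-convex functions, so $\psi$ is log-concave. Its logarithmic derivative is $-\theta(t)$, where $\theta(t):=\frac12\big(t+(\psi(t)^2-1)/t\big)$.

Bounding $\log\psi$ by its tangent at $t$ gives
\[
\int_{t-1/4}^{t+1/4}\psi\le\frac{2\psi(t)\sinh(\theta(t)/4)}{\theta(t)},\qquad\int_t^\infty\psi\le\frac{\psi(t)}{\theta(t)}.
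\]
At $t=\frac14,\frac34,\dots,\frac{19}4$, the first bound is at most
\[
.4949,\ .4548,\ .3813,\ .2879,\ .1931,\ .1139,\ .0588,\ .0266,\ .0105,\ .0037,
\]
respectively. At $t=5$, the second is at most $.0017$. These numbers sum to $2.0272$.

\subsection{The integrals $\lambda(\eta)$}

For $1\le k\le12$, let $z_k:=(k/8)^2$, with $z_0:=0$, and let
\[
g_k(\eta):=\frac{f_\eta(z_k)-f_\eta(z_{k-1})}{z_k-z_{k-1}}.
\]
This is the average of $f_\eta'(w^2)$ over $[\frac{k-1}8,\frac k8]$ with the increasing weight $2w$. Since $f_\eta'$ is decreasing, the unweighted average is at least as large. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\int_0^{3/2}\big(f_\eta'(w^2)\big)_+^{3/2}\,dw\ge\frac18\sum_{k=1}^{12}\big(g_k(\eta)\big)_+^{3/2}.
\end{equation}
For all $u\ge0$ and $g\in\RR$ we have $\frac23g_+^{3/2}\ge ug-u^3/3$. So for any sequence $u_1\ge\dots\ge u_{12}\ge u_{13}=0$,
\[
8\lambda(\eta)\ge L_u(\eta):=\sum_{k=1}^{12}\Big(u_kg_k(\eta)-\frac{u_k^3}3\Big).
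\]
Summation by parts gives
\[
\sum_{k=1}^{12}u_kg_k(\eta)=64\sum_{k=1}^{12}\Big(\frac{u_k}{2k-1}-\frac{u_{k+1}}{2k+1}\Big)f_\eta(z_k).
\]
The coefficients are non-negative, so $L_u$ is concave in $\eta$. To bound $L_u$ from below by an affine function on an interval, it is thus enough to check the endpoints.

The table lists values of $g_k$, computed from \eqref{eq:f} and accurate to within $10^{-4}$, together with two sequences $u$ and $v$.

\begin{center}
\begin{tabular}{rrrrrr}
\toprule
$k$&$g_k(0)$&$g_k(0.225)$&$g_k(0.5)$&$u_k$&$v_k$\\
\midrule
1&.7951&.6149&.3943&.80&.77\\
2&.7839&.6013&.3761&.80&.76\\
3&.7621&.5746&.3401&.78&.74\\
4&.7310&.5364&.2879&.76&.72\\
5&.6922&.4883&.2211&.72&.68\\
6&.6476&.4327&.1420&.69&.64\\
7&.5994&.3721&.0530&.64&.59\\
8&.5496&.3088&$-.0433$&.59&.53\\
9&.5000&.2449&$-.1449$&.54&.46\\
10&.4522&.1824&$-.2499$&.48&.38\\
11&.4071&.1223&$-.3574$&.42&.28\\
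12&.3656&.0655&$-.4668$&.35&.13\\
\bottomrule
\end{tabular}
\end{center}

\noindent
With an error of less than $10^{-3}$ in each case, the table gives
\[
L_u(0)\approx3.6884,\quad L_u(0.225)\approx2.0294,\quad L_v(0.225)\approx2.0317,\quad L_v(0.5)\approx0.0485.
\]
At $\eta=0$, $0.225$, and $0.5$, the function $3.687(1-2\eta)$ takes the values $3.687$, $2.02785$, and $0$. It therefore lies below $L_u$ on $[0,0.225]$ and below $L_v$ on $[0.225,0.5]$. This proves that $8\lambda(\eta)\ge3.687(1-2\eta)$.

For $\eta=0$ we also keep the tail of the integral. We have $f_0'(z)=\varphi(z)/\Phi(-z)-z$. The standard bound $\Phi(-z)/\varphi(z)\le(z^2+2)/(z^3+3z)$ on Mills' ratio gives $f_0'(z)\ge z/(z^2+2)$. The table gives $\sum_kg_k(0)^{3/2}\ge5.798$. So, by \eqref{eq:jensen},
\[
\lambda(0)\ge\frac{5.798}{12}+\frac23\int_{3/2}^\infty\frac{w^3\,dw}{(w^4+2)^{3/2}}=\frac{5.798}{12}+\frac1{3\sqrt{7.0625}}>0.608.
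\]
This completes the proof of Proposition~\ref{prop:num}.

\subsection{The integral $I(h_1)$}

Here $I(h_1)=\int_0^\infty\sqrt{ty}\,dt$, and $ty<1$. The range $\xi\le-3$ therefore contributes at most $t(-3)<.284$.

By the Cauchy--Schwarz inequality, an interval $[t_0,t_1]$ contributes at most
\[
\sqrt{\tfrac12\,(t_1^2-t_0^2)\,\big(h_1(t_0)-h_1(t_1)\big)}.
\]
We use the twelve intervals with endpoints $\xi=-3,-2,-1,-\frac12,0,\frac12,\dots,\frac72,4$. Their contributions are at most
\[
.087,\ .141,\ .102,\ .131,\ .161,\ .186,\ .193,\ .172,\ .128,\ .080,\ .043,\ .020.
\]

Finally, for $\xi\ge4$ we have $t'(\xi)\le1$ and $ty\le1.001\,\xi\varphi(\xi)$. The function $\sqrt{\xi\varphi(\xi)}$ is log-concave, with logarithmic derivative $-\frac{15}8$ at $\xi=4$. So this range contributes at most $\frac8{15}\sqrt{4.004\,\varphi(4)}<.013$. The total is $1.741$.

\end{document}
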